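\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\zero}{\hat 0}
\newcommand{\one}{\hat 1}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\rk}{rk}

\title{From Dyer groups to a characterization of\\ CAT(0) Shephard groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
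\maketitle

\begin{abstract}
Soergel extended the Davis-Moussong complex to Dyer groups and proved that it is CAT(0). Dyer groups are particular Shephard groups, that is, quotients of Artin groups by powers of the generators. We show that a Shephard group with generators of finite order is CAT(0) if and only if every subgraph which defines a finite Coxeter group also defines a finite Shephard group. The characterization persists if one allows generators of infinite order as they occur in Dyer groups. For the existence of a CAT(0) complex we settle the case left open by Goldman: the flag complex of the Witting polytope is CAT(1). For the converse we lift the reflection representation to a covering of a unitary group.
\end{abstract}

\section{Introduction}

Coxeter groups, Artin groups and graph products of cyclic groups are all presented by braid relations together with prescribed orders for the generators. The data of such a presentation form a \emph{Shephard graph} $(\Gamma,f,m)$. Here $\Gamma$ is a finite simplicial graph with vertex set $V$ and edge set $E$, and the labelings $f\colon V\to\N_{\geq2}\cup\{\infty\}$ and $m\colon E\to\N_{\geq2}$ satisfy $f(u)=f(v)$ whenever $m(\{u,v\})$ is odd. The associated \emph{Shephard group} is
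\begin{multline*}
G=\langle x_v,\ v\in V\mid x_v^{f(v)}=1\text{ if }f(v)\neq\infty,\\ [x_u,x_v]_{m(e)}=[x_v,x_u]_{m(e)}\text{ for }e=\{u,v\}\in E\rangle ,
\end{multline*}
where $[a,b]_k$ is the alternating word $aba\cdots$ of length $k$. For $T\subset V$ let $G_T$ be the Shephard group of the full subgraph spanned by $T$, and let $W_T$ be the Coxeter group with the same edge labels. We call $T$ \emph{spherical} if $W_T$ is finite, and we put $V_\infty=f^{-1}(\infty)$.

Moussong \cite{Mou} showed that Coxeter groups are CAT(0). Soergel \cite{Soe} extended his theorem and the Davis-Moussong complex to \emph{Dyer groups}, for which every edge at a vertex $v$ with $f(v)\geq3$ is labeled $2$. How far can this restriction be relaxed? We answer this in terms of two conditions, both of which hold for Dyer groups.
\begin{enumerate}
\item[(F)] The group $G_T$ is finite for every spherical $T\subset V\setminus V_\infty$.
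\item[(D)] Every edge at a vertex of $V_\infty$ is labeled $2$.
\end{enumerate}
Condition (F) can be read off the graph, see Corollary \ref{cor:list}.

\begin{Theorem}[Theorem \ref{thm:obstruction}]\label{thm:A}
If a Shephard group acts properly by semisimple isometries on a complete CAT(0) space, then its graph satisfies {\rm(F)}.
\end{Theorem}

\begin{Theorem}[Theorem \ref{thm:cat}]\label{thm:B}
If {\rm(F)} and {\rm(D)} hold, then $G$ acts properly and cocompactly by isometries on a piecewise Euclidean CAT(0) complex $\Sigma$ of dimension $\max\{|T|\mid T\text{ spherical}\}$.
\end{Theorem}

Together they give the following characterization.

\begin{Corollary}[Corollary \ref{cor:main}]
Assume {\rm(D)}, which is automatic if all vertex labels are finite. Then $G$ is CAT(0) if and only if {\rm(F)} holds.
\end{Corollary}

The closest earlier results are due to Goldman. In \cite{Gol1} she constructs $\Sigma$ for finite vertex labels and proves Theorem \ref{thm:B} for these, provided that no subgraph is of type $A_4(3)$. This is the type of the symmetry group of the Witting polytope. We use her theorem and remove the exception. In \cite{Gol2} she shows that $G$ is not CAT(0) if there is an edge $T$ with finite labels such that $G_T$ is infinite and embeds in $G$, and she proves this embedding for $2$-dimensional graphs. Theorem \ref{thm:A} applies in every rank and needs no embedding.

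We do not decide what happens when (F) holds and (D) fails. That case contains all Artin groups, among them the braid groups, for which the question is open. The recent preprint \cite{OAI} gives an Artin group which is not CAT(0), so (D) cannot simply be dropped.

The exception $A_4(3)$ requires showing that a $3$-dimensional piecewise spherical complex is CAT(1). The analogous results in dimension $2$ \cite{Cha,BM,Gol1} rest on the computer-assisted curvature testing of Elder and McCammond \cite{EM}. We prove instead, by hand, a general statement about the complex $\Delta(P)$ of a poset $P$ of rank five.

\begin{Theorem}[Theorem \ref{thm:poset}]
Let $P$ be a finite graded subposet of rank $5$ of the lattice of subspaces of a $5$-dimensional vector space. If $\Delta(P)$ is locally CAT(1) but not CAT(1), then its $1$-skeleton contains a closed local geodesic of length less than $2\pi$.
\end{Theorem}

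This is the behavior predicted by the Poset Curvature Conjecture of Brady and McCammond \cite{BM}, which they proved in rank at most four. Our proof relies on Bowditch's theory of shrinkable loops \cite{Bow}. Rotating an arc of length $\pi$ about its endpoints is an idea of Gromov and Moussong, also used in \cite{Cha}. Comparing a loop with its image in a building is an idea of Haettel, Kielak and Schwer \cite{HKS}. We find the rotations by reading a geodesic as a system of colliding particles; for an earlier link between collisions and curvature bounds see \cite{BFK}.

Section \ref{sec:groups} treats the reflection representation and proves Theorem \ref{thm:A}. Section \ref{sec:spherical} is about piecewise spherical complexes and does not involve groups. In Section \ref{sec:sigma} we study the Witting polytope, construct $\Sigma$ and prove Theorem \ref{thm:B}.

\section{Shephard groups}\label{sec:groups}

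The \emph{diagram} of $T\subset V$ is the usual Coxeter diagram of $W_T$, with the vertex labels added. We write $A_n(q)$ for the diagram $A_n$ with all vertex labels $q$, and $D_n(q)$ similarly. In $B_n(p,q)$ the end vertex on the edge labeled $4$ has label $p$ and the other vertices have label $q$. In $F_4(p,q)$ the two edges labeled $3$ have vertex labels $p$ and $q$.

\paragraph{The reflection representation}
Assume that all vertex labels are finite. Following \cite{Cox,Mos,Gol1}, define a Hermitian form on $\C^V$, with basis $(e_v)$, by $\langle e_v,e_v\rangle=1$ and $\langle e_u,e_v\rangle=-\sqrt{\kappa_{uv}}$. If $\{u,v\}$ is an edge with label $m\geq3$ and vertex labels $p,q$, we put
\[
\kappa_{uv}=\frac{\cos(\pi/p-\pi/q)+\cos(2\pi/m)}{2\sin(\pi/p)\sin(\pi/q)},
\]
and otherwise $\kappa_{uv}=0$. Embed $\C^V$ isometrically in a finite-dimensional nondegenerate Hermitian space $\mathcal H$, and set
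\[
R_v(x)=x+(e^{2\pi i/f(v)}-1)\langle x,e_v\rangle e_v\qquad(x\in\mathcal H).
\]
Then $x_v\mapsto R_v$ defines a representation $\rho\colon G\to U(\mathcal H)$. Indeed, on the plane spanned by $e_u$ and $e_v$ the braid relation is the classical computation of \cite{Cox,Mos}, which is valid for real $p,q$ (equal if $m$ is odd). If this plane is nondegenerate, both reflections fix its orthogonal complement pointwise. The degenerate case follows by continuity.

\begin{Fact}[\cite{Cox}, see also \cite{BMR} and {\cite[Section 2]{Gol1}}]\label{fact:list}
Suppose that the diagram of $T$ is one of the following:
\begin{enumerate}[label=(\roman*)]
\item an irreducible spherical diagram with all vertex labels $2$;
\item one vertex, or one edge with $1/p+1/q+2/m>1$;
\item $B_n(p,2)$, $B_3(2,3)$, $A_3(3)$ or $A_4(3)$.
\end{enumerate}
Then $G_T$ is finite and acts faithfully on $\C^T$ by the reflections $R_v$, $v\in T$.
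\end{Fact}

The next lemma is classical. We include the short argument.

\begin{Lemma}\label{lem:posdef}
Let $T$ be spherical and suppose that the form is positive definite on $\C^T$. Then every component of the diagram of $T$ appears in Fact \ref{fact:list}. In particular $G_T$ is finite and embeds in $G$.
\end{Lemma}

\begin{proof}
We may assume that the diagram is connected. For an edge, $\kappa<1$ is equivalent to $1/p+1/q+2/m>1$. Let $|T|\geq3$, and assume that the diagram is neither of type (i) nor $B_n(p,2)$. Then it has an edge with $m=3$ and vertex labels $q\geq3$.

Adjacent edges of the diagram satisfy $\kappa+\kappa'<1$. For $m=3$ we have $\kappa=1/3$ if $q=3$, and $\kappa\geq1/2$ if $q\geq4$. For $m=4$ we have $\kappa=\frac12(1+\cot\frac\pi p\cot\frac\pi q)\geq\frac12$. For $m=5$ and $q\geq3$ we have $\kappa>2/3$. Hence $q=3$, no edge is labeled $5$, and an edge labeled $4$ has vertex labels $2$ and $3$. Finally the Gram determinants of $A_5(3)$, $D_4(3)$, $B_4(2,3)$ and $F_4(2,3)$ vanish. This leaves $B_3(2,3)$, $A_3(3)$ and $A_4(3)$.
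\end{proof}

\paragraph{Condition (F) is necessary}
A Coxeter element may have finite order under $\rho$ and infinite order in $G$. We detect this in a covering group.

\begin{Proposition}\label{prop:infinite}
Let $T\subset V$ be minimal such that the form is not positive definite on $\C^T$. Then the product $c$ of the generators $x_v$, $v\in T$, taken in any order, has infinite order in $G$.
\end{Proposition}

\begin{proof}
Put $R=\rho(c)$. Applying the reflections one at a time and using that the $e_v$ are linearly independent, we see that $Rx=x$ if and only if $x\perp\C^T$.

We may assume that $R$ has finite order. Then $\mathcal H$ is the orthogonal sum of the eigenspaces of $R$. So the fixed space $(\C^T)^\perp$ is nondegenerate, and so is $\C^T$. By minimality, $\C^T$ has signature $(|T|-1,1)$. Choose orthogonal bases of $\C^T$ and $(\C^T)^\perp$ consisting of eigenvectors. They give an $R$-invariant orthogonal decomposition $\mathcal H=\mathcal H_+\oplus\mathcal H_-$ into a positive and a negative definite subspace. The determinant of $R$ on $\mathcal H_-$ is one of the eigenvalues of $R$ on $\C^T$. Hence
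\begin{equation}\label{eq:det}
\det(R|_{\mathcal H_-})\neq1 .
\end{equation}

The inclusion of $K=U(\mathcal H_+)\times U(\mathcal H_-)$ in $U(\mathcal H)$ is a homotopy equivalence. So the determinant on $\mathcal H_-$ defines an infinite cyclic covering group $\widetilde U\to U(\mathcal H)$, in which the preimage of $K$ is
\[
\{(k_+,k_-,t)\in K\times\R\mid\det k_-=e^{it}\}.
\]
All decompositions of $\mathcal H$ of this kind are conjugate under the connected group $U(\mathcal H)$, so this description holds for each of them. Thus an element $(k_+,k_-)$ of finite order has a lift of finite order if and only if $\det k_-=1$. In that case such a lift is unique and has the same order.

Choosing a negative subspace orthogonal to $e_v$, we obtain a unique lift $\widetilde R_v$ of $R_v$ of finite order, and this order is $f(v)$. A braid relation has the form $wx_{v'}w^{-1}=x_u$, where $w=[x_v,x_u]_{m-1}$ and $v'\in\{u,v\}$. When evaluated on the $\widetilde R_v$, both sides are lifts of $R_u$ of finite order, so they agree. Therefore $\rho$ lifts to a homomorphism $G\to\widetilde U$. The image of $c$ is a lift of $R$, and has infinite order by \eqref{eq:det}.
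\end{proof}

We now allow infinite vertex labels again. Applying Lemma \ref{lem:posdef} and Proposition \ref{prop:infinite} to subgraphs, we recover the explicit form of (F) known from \cite{Gol1}.

\begin{Corollary}\label{cor:list}
Condition {\rm(F)} holds if and only if every connected spherical diagram contained in $V\setminus V_\infty$ appears in Fact \ref{fact:list}.
\end{Corollary}

\begin{Theorem}\label{thm:obstruction}
If {\rm(F)} fails, then $G$ has no proper action by semisimple isometries on a complete CAT(0) space.
\end{Theorem}

\begin{proof}
Let $\overline G$ be the quotient of $G$ obtained by changing the vertex labels $\infty$ to $2$. By Lemma \ref{lem:posdef} there is a spherical $T\subset V\setminus V_\infty$ on which the form of $\overline G$ is not positive definite. Take $T$ minimal; its diagram is then connected. By Proposition \ref{prop:infinite}, $c=\prod_{v\in T}x_v$ has infinite order in $\overline G$, hence in $G$. If $h$ is the Coxeter number of $W_T$, then $c^h$ is central in the Artin group of $T$ \cite{BS}. So $z=c^h$ is central in the subgroup $H$ of $G$ generated by the $x_v$, $v\in T$.

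In an action as in the statement, $z$ is hyperbolic. Then $H$ preserves the splitting $\mathrm{Min}(z)=Y\times\R$ and acts by translations on $\R$ \cite[II.6.8]{BH}. This gives a homomorphism $H\to\R$ which does not vanish on $z$. But $H$ is generated by elements of finite order, a contradiction.
\end{proof}

\section{Piecewise spherical complexes}\label{sec:spherical}

We first recall what we need about short loops and about the complex of a poset. We then prove the criterion for posets of rank five.

\subsection{Short loops}

Let $\Delta$ be a finite piecewise spherical complex which is locally CAT(1). A loop is \emph{shrinkable} if it is homotopic to a constant loop through loops of non-increasing length.

\begin{Fact}[{\cite[Section 3.1]{Bow}}]\label{fact:bow}
If $\Delta$ is not CAT(1), then it contains a closed local geodesic of minimal length $\ell$, and $\ell<2\pi$. No closed local geodesic of length less than $2\pi$ is shrinkable, and every loop of length less than $\ell$ is shrinkable.
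\end{Fact}

In this situation let $\G$ be the set of unit speed closed local geodesics $\R/\ell\Z\to\Delta$. Local geodesics are minimizing on intervals of a uniform length, so $\G$ is compact in the uniform topology.

\begin{Lemma}\label{lem:family}
If a continuous family of unit speed loops of length $\ell$ starts in $\G$, then it stays in $\G$.
\end{Lemma}

\begin{proof}
A member which is not a local geodesic can be shortened monotonically, so it is shrinkable. Then the first member is shrinkable too.
\end{proof}

\begin{Lemma}\label{lem:fenchel}
A closed polygon of length $\ell<2\pi$ in a CAT(1) space, whose exterior angles are less than $\pi$ and have sum $\kappa$, satisfies $\ell^2+\kappa^2\geq4\pi^2$.
\end{Lemma}

\begin{proof}
By Reshetnyak's majorization theorem \cite[Chapter 9]{AKP}, there is a convex polygon in $\mathbb S^2$ with the same side lengths and no smaller angles. Its exterior angles have sum $\kappa'\leq\kappa$, and its area is $A=2\pi-\kappa'$. The isoperimetric inequality gives $\ell^2\geq A(4\pi-A)=4\pi^2-\kappa'^2$.
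\end{proof}

\subsection{The complex of a graded poset}

Let $P$ be a graded poset of rank $n$ with minimum $\zero$ and maximum $\one$. Let $Y(P)$ be the set of chains $\zero=y_0<\dots<y_k=\one$ equipped with real numbers $\mu_1>\dots>\mu_k$. Put $m_i=\rk y_i-\rk y_{i-1}$, and let $\lambda\in\R^n$ be the non-increasing vector in which $\mu_i$ occurs $m_i$ times. The points whose chain lies in a given maximal chain are identified by $\lambda$ with the cone $\lambda_1\geq\dots\geq\lambda_n$. This makes $Y(P)$ a piecewise Euclidean complex.

The equations $\sum\lambda_j=0$ and $\sum\lambda_j^2=1$ define a piecewise spherical complex $\Delta(P)$, and $Y(P)$ is the product of $\R$ with the Euclidean cone over $\Delta(P)$. The complex $\Delta(P)$ is the order complex of $P\setminus\{\zero,\one\}$, and its maximal simplices are Coxeter chambers of type $A_{n-1}$. It is called the diagonal link in \cite{BM}. An edge between elements of ranks $i<j$ has length
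\begin{equation}\label{eq:edge}
\arccos\sqrt{\frac{i(n-j)}{j(n-i)}}<\frac\pi2 .
\end{equation}
Near the point $(y_i,\mu_i)$ there is an isometric product decomposition
\begin{equation}\label{eq:product}
Y(P)\cong\prod_{i=1}^kY([y_{i-1},y_i]).
\end{equation}
If $P$ is the lattice of subspaces of a vector space, then $\Delta(P)$ is a spherical building, and so is CAT(1) \cite[II.10A.4]{BH}.

\paragraph{Particles}
We view $\lambda_1,\dots,\lambda_n$ as the positions of $n$ particles on a line. The particles at $\mu_i$ form a \emph{cluster} of \emph{mass} $m_i$. Along a local geodesic in $Y(P)$ or $\Delta(P)$, we call a cluster at a given time a \emph{body} if it is a cluster at all nearby times, and a \emph{node} otherwise. A compact local geodesic is a finite concatenation of arcs lying in cells, so it has finitely many nodes.

A path in a product is a geodesic if and only if each component is a geodesic of constant speed. So in each factor of \eqref{eq:product} the center of mass moves without a break. The component in the cone either stays at the apex, or enters and leaves it at the same speed, in directions at distance at least $\pi$ in $\Delta([y_{i-1},y_i])$. In particular:
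\begin{enumerate}
\item[(C)] For each cluster, the sum of the velocities of its particles and the sum of their squares are the same just before and just after the given time.
\end{enumerate}
Thus a cluster whose particles have equal velocities on one side is a body. At a node of mass $2$ the two velocities are exchanged, and we say that the particles pass through each other. At a node of mass $3$ with incoming velocities $(u,u,0)$, where $u>0$, (C) gives the following.
\begin{enumerate}
\item[(C$'$)] The outgoing velocities lie in $[0,4u/3]$. They are pairwise distinct, or $(u,u,0)$, or $(u/3,u/3,4u/3)$.
\end{enumerate}

\subsection{Posets of rank five}

\begin{Theorem}\label{thm:poset}
Let $P$ be a finite bounded graded poset of rank $5$ which is isomorphic to a subposet, with the induced order, of the lattice of subspaces of a $5$-dimensional vector space. Suppose that $\Delta=\Delta(P)$ is locally CAT(1) but not CAT(1). Then some closed local geodesic of $\Delta$ of length less than $2\pi$ lies in the $1$-skeleton.
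\end{Theorem}

We keep these hypotheses until the end of the section, and use $\ell$ and $\G$ as above.

\begin{Definition}
A time $t$ is an \emph{anchor} of $\gamma\in\G$ if at that time there is a cluster of mass $4$, or there are a cluster of mass $3$ and a body of mass $2$.
\end{Definition}

At an anchor, $\gamma$ is at a vertex. By (C), whether $t$ is an anchor can be read off from either side of $t$. If $\gamma$ consists of three bodies at some time, then it runs along an edge, with masses $3,1,1$ or $2,2,1$ in some order. In both cases one end of that edge is an anchor.

\begin{Lemma}\label{lem:long}
If some $\gamma\in\G$ has no anchor, then $\ell>\pi$.
\end{Lemma}

\begin{proof}
By the remark above, all clusters have mass at most $3$ and those of mass $3$ are nodes. Consider $\gamma$ as a polygon in the building $B\supset\Delta$ of the vector space. It is locally geodesic in $B$, except possibly at the nodes of mass $3$. At such a node let $\sigma\leq1$ be the speed of the component of $\gamma$ in the cone over the graph $\Delta([y_{i-1},y_i])$.

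This graph has edges of length $\pi/3$ and is an induced subgraph of the corresponding graph of $B$. A path of length less than $2\pi/3$ between two of its points meets at most two vertices, which belong to the cells containing its endpoints. So such a path stays in the subgraph. The two directions of $\gamma$, which are at distance at least $\pi$ in the subgraph, are therefore at distance at least $2\pi/3$ in the graph of $B$. The exterior angle $\vartheta$ of $\gamma$ in $B$ thus satisfies $\cos\vartheta\geq(1-\sigma^2)+\sigma^2/2$, that is,
\[
\vartheta\leq2\arcsin(\sigma/2)\leq\pi\sigma/3 .
\]

To bound $\sum\sigma$, consider along $\gamma$ the function
\[
\Phi=\sum_{i<j}(\lambda_i-\lambda_j)=4\lambda_1+2\lambda_2-2\lambda_4-4\lambda_5\leq\sqrt{40}.
\]
Away from nodes $\Phi''=-\Phi$, so $\int_0^\ell\Phi$ is the sum of the jumps of $\Phi'$. By (C), pairs of particles in different clusters contribute nothing to a jump in total. Nodes of mass $2$ contribute positively. For three numbers with sum $0$ and sum of squares $\sigma^2$, the pairwise distances add up to at least $\sqrt6\,\sigma$. So a node of mass $3$ contributes at least $2\sqrt6\,\sigma$.

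Hence $\sum\sigma\leq\sqrt{5/3}\,\ell$, and the total exterior angle satisfies $\kappa^2\leq\frac{5\pi^2}{27}\ell^2<2\ell^2$. Lemma \ref{lem:fenchel} gives $3\ell^2>4\pi^2$.
\end{proof}

\paragraph{Diagrams of collisions}
Let $\gamma\in\G$. Put $x=\gamma(0)$ and let $\xi=(\lambda\circ\gamma)'(0^+)$ be the initial velocity. It is a unit vector orthogonal to $\mathbf 1=(1,\dots,1)$ and to $\lambda(x)$. The formula
\[
c(s)=\gamma(t)/\sin t,\qquad s=-\cot t,\qquad 0<t<\pi,
\]
defines a unit speed local geodesic $c\colon\R\to Y(P)$, with the same bodies and nodes as $\gamma|_{(0,\pi)}$. Along $c$ every body moves with constant velocity, and $\lambda(c(s))=-s\lambda(x)+\xi$ near $s=-\infty$. So the bodies trace out a finite planar graph made of straight segments and rays. We call it the \emph{collision diagram} of $\gamma$.

We may add a common linear function of $s$ to all positions, and multiply all positions by a nonzero constant, without affecting (C). We call this a \emph{change of frame}.

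\begin{Lemma}\label{lem:deform}
Assume $\ell\geq\pi$. Suppose that the collision diagram of $\gamma$ starts with $b$ bodies and that its nodes have $k_1,\dots,k_r$ incoming bodies. Then there is a linear subspace $L\subset\R^5$ containing $\xi$, with
\[
\dim L\geq b-2-\sum_i(k_i-2),
\]
such that the following holds. Every unit vector $\xi'\in L$ close to $\xi$ is the initial velocity of some $\gamma'\in\G$ which agrees with $\gamma$ on $[\pi,\ell]$, and whose collision diagram is a small deformation of that of $\gamma$ with the same slopes and masses.
\end{Lemma}

\begin{proof}
Let $\xi'$ be constant on each of the $b$ initial bodies and orthogonal to $\mathbf 1$ and $\lambda(x)$. Draw the initial lines $-s\lambda(x)+\xi'$, and go through the nodes in order of time. The $k_i$ incoming lines of a node have distinct slopes. We require them to be concurrent, and draw the outgoing lines from their common point with the old slopes. All lines depend linearly on $\xi'$, so this node imposes at most $k_i-2$ linear conditions. Let $L$ be the space of solutions.

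For $\xi'\in L$ close to $\xi$, the new diagram lifts to a path $c'$ in $Y(P)$. Away from the times of the old nodes, $c$ lies in an open cell, and we let $c'$ be the point of that cell with the new positions. Near such a time we use \eqref{eq:product}. In each factor we give the center of mass its new position. If the cluster is a node, we take for the component in the cone that of $c$, shifted in time so that it reaches the apex at the new time of the node. These definitions agree where they overlap. The path $c'$ has unit speed, and $\sup_sd(c(s),c'(s))$ is finite and tends to $0$ as $\xi'\to\xi$. In the same way $c'$ depends continuously on $\xi'$.

Let $|\xi'|=1$. By (C), the functions $\sum\lambda_j$ and $\sum\lambda_j^2$ are continuously differentiable along $c'$. Away from nodes their second derivatives are $0$ and $2$. Near $-\infty$ they equal $0$ and $s^2+1$, so they do everywhere. Hence $\gamma'(t)=\sin t\cdot c'(-\cot t)$ is a unit speed path in $\Delta$. As $d(c,c')$ is bounded, it extends continuously by $\gamma'(0)=\gamma(0)$ and $\gamma'(\pi)=\gamma(\pi)$. Complete it by $\gamma|_{[\pi,\ell]}$ and apply Lemma \ref{lem:family}.
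\end{proof}

To find deformations we need to control the nodes with three or more incoming bodies. Given a frame, we speak of bodies \emph{at rest} and of \emph{moving} bodies.

\begin{Lemma}\label{lem:disperse}
Suppose that the following hold in a collision diagram, at a time without nodes.
\begin{enumerate}[label=(\roman*)]
\item Every body at rest has mass $1$.
\item The velocities of the moving bodies are non-decreasing from left to right.
\item At most one body has mass greater than $1$. If there is one, it has mass $2$ and velocity $u>0$, and every other moving body has velocity $<0$ or $\geq4u/3$.
\end{enumerate}
Then every later node has exactly two incoming bodies, and there is no later anchor in the diagram.
\end{Lemma}

\begin{proof}
By (ii), a node at the next time of collision involves one moving body and one body at rest. By (i) and (iii) this time is not an anchor. It remains to see that (i)--(iii) persist. This is clear if the moving body has mass $1$, since it passes through the other one. If it has mass $2$, the moving bodies to its left have negative velocity and those to its right have velocity at least $4u/3$. The three conditions then follow from (C$'$).
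\end{proof}

\begin{Lemma}\label{lem:anchor}
Let $0$ be an anchor of $\gamma\in\G$. Then one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item The next anchor occurs before time $\pi$, and until then $\gamma$ lies in the $1$-skeleton.
\item There is no anchor in $(0,\pi)$, the collision diagram starts with at least four bodies, and each of its nodes has exactly two incoming bodies.
\end{enumerate}
\end{Lemma}

\begin{proof}
The vertex $x$ has two clusters. Choose the frame in which the particles of the larger one start at rest, and the smaller one, which is a body, arrives from the left with velocity $1$. Since $\xi$ is orthogonal to $\mathbf 1$ and $\lambda(x)$, at least two bodies are at rest. We list the masses as (moving; at rest), in any order among the bodies at rest.

In the cases $(1;3,1)$, $(1;2,2)$ and $(2;2,1)$ there are three bodies, so $\gamma$ runs along an edge. The first node is an anchor, unless two particles pass through each other in the case $(1;3,1)$. Then $\gamma$ continues along an edge and the second node is an anchor. So (a) holds.

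In the cases $(1;1,1,1,1)$ and $(2;1,1,1)$, Lemma \ref{lem:disperse} gives (b).

In the remaining case $(1;2,1,1)$, the moving particle passes through single particles until it meets the body of mass $2$. This is not an anchor. By (C), the outgoing velocities are pairwise distinct, or $(2/3,2/3,-1/3)$, or $(1,0,0)$. In the first two cases Lemma \ref{lem:disperse} applies from then on. In the third, the moving particle afterwards meets only single particles. So (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poset}]
Distinct anchors are a uniform amount of time apart. So we can choose $\gamma\in\G$ with the maximal number of anchors.

\begin{Claim}
The loop $\gamma$ has an anchor.
\end{Claim}

\begin{proof}
Suppose not. Then $\ell>\pi$ by Lemma \ref{lem:long}, and there are always at least four bodies away from the times of nodes. A loop $\gamma'$ given by Lemma \ref{lem:deform} agrees with $\gamma$ just before time $0$. So by (C),
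\begin{equation}\label{eq:rigid}
\text{$\xi'$ and $\xi$ have the same sum and sum of squares on each cluster of $x$.}
\end{equation}

Assume first that every node of $\gamma$ has exactly two incoming bodies. Take as time $0$ a time without nodes. Then $\dim L\geq2$. But $\xi'$ is constant on each cluster of $x$, so \eqref{eq:rigid} forces $\xi'=\xi$, a contradiction.

Hence some node has three incoming bodies. It has mass $3$ and is not an anchor, so just before it there are five bodies. Take as time $0$ the last earlier time with a node of mass $3$, which exists by periodicity. Just after time $0$ there are again five bodies. Call $a_1,a_2,a_3$ those coming from this node and $a_4,a_5$ the other two, and index the coordinates of $\xi$ accordingly. We follow each of them along a straight line through nodes of mass $2$. By \eqref{eq:rigid}, for $\xi'$ close to $\xi$ we have $\xi'_4=\xi_4$ and $\xi'_5=\xi_5$, and $(\xi'_1,\xi'_2,\xi'_3)$ lies on a fixed circle. If the collision diagram had no node of mass $3$, then $\dim L\geq3$, which is therefore impossible.

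Choose a frame in which $a_1,a_2,a_3$ are at rest. Their positions are distinct, and the velocities $u_4,u_5$ of $a_4,a_5$ are nonzero. So the first node of mass $3$ involves $a_4$, $a_5$ and one other body, say $a_3$, and $u_4\neq u_5$. If the outgoing velocities are of the form $(u,u,w)$, then (C) gives
\[
u(u+2w)=u_4u_5\neq0,\qquad w(w-4u)=(u_4-u_5)^2>0 .
\]
After a reflection we have $u>0$, and then $w<0$ or $w>4u$. So Lemma \ref{lem:disperse} applies just after this node. It also applies if the outgoing velocities are pairwise distinct.

Thus exactly one node has more than two incoming bodies, and $\dim L\geq5-2-1=2$. However, the lines of $a_4$ and $a_5$ are the same for $\gamma'$ as for $\gamma$, and the line of $a_3$ passes through their intersection. Hence $\xi'_3=\xi_3$, and \eqref{eq:rigid} gives $\xi'=\xi$ for $\xi'$ close to $\xi$. This is a contradiction.
\end{proof}

\begin{Claim}
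Alternative (a) of Lemma \ref{lem:anchor} holds at every anchor of $\gamma$.
\end{Claim}

\begin{proof}
Suppose that (b) holds at the anchor $0$. Then $\ell\geq\pi$. Let $\mathcal A$ be the set of loops in $\G$ which agree with $\gamma$ on $[\pi,\ell]$ and have $0$ as an anchor. Local geodesics leave the vertex $x$ radially for a uniform time. So the initial velocity is continuous on $\mathcal A$, and $\mathcal A$ is compact. All loops in $\mathcal A$ have the same anchors in $[\pi,\ell]$. By maximality they have none in $(0,\pi)$, so they all satisfy (b).

Let $i<j$ be the first and last index of the larger cluster of $x$. The linear function $\delta(\xi)=\xi_i-\xi_j$ is positive on the initial velocities of loops in $\mathcal A$. Apply Lemma \ref{lem:deform} to a loop in $\mathcal A$ whose initial velocity $\xi$ minimizes $\delta$. By (b) we have $\dim L\geq2$, so there is a unit vector $\eta\in L$ orthogonal to $\xi$. For small $\varepsilon>0$, the vectors $\xi\cos\varepsilon\pm\eta\sin\varepsilon$ are initial velocities of loops in $\G$. These loops lie in $\mathcal A$, since the initial bodies are preserved. The average of $\delta$ on the two vectors is $\delta(\xi)\cos\varepsilon<\delta(\xi)$, a contradiction.
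\end{proof}

By the two claims, $\gamma$ lies in the $1$-skeleton.
\end{proof}

\section{The cell complex $\Sigma$}\label{sec:sigma}

We first treat the complexes of finite Shephard groups, which appear in the links of $\Sigma$. We then construct $\Sigma$ and prove that it is CAT(0).

\subsection{Finite Shephard groups}

Let $G_T$ be finite, and let $\sigma_T$ be the fundamental spherical simplex of $W_T$. Its faces of codimension one are indexed by $T$. Put $\Delta_T=(G_T\times\sigma_T)/\!\sim$, where $(g,y)\sim(g',y)$ if $g^{-1}g'$ lies in the subgroup generated by those $x_v$ whose face contains $y$. The complex $\Delta_T$ is the join of the complexes of the components of the diagram.

\begin{Fact}[Goldman \cite{Gol1}]\label{fact:gol}
If $G_T$ is finite and no component of the diagram is $A_4(3)$, then $\Delta_T$ is CAT(1).
\end{Fact}

This is her theorem quoted in the introduction, applied to the graph spanned by $T$: the complex $\Delta_T$ is the link of the central vertex of her CAT(0) complex.

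\paragraph{The Witting polytope}
For $n\leq4$ the group of type $A_n(3)$ is the symmetry group of a regular complex polytope $\mathcal P_n$ in $\C^n$, and $\mathcal P_4$ is the Witting polytope. Its faces are affine subspaces of $\C^4$, ordered by inclusion. Those of dimension $0,1,2,3$ will be called \emph{points}, \emph{lines}, \emph{planes} and \emph{solids}. Together with $\emptyset$ and $\C^4$ they form a graded poset $P$ of rank $5$, and $\Delta(P)$ is the complex $\Delta_T$ of type $A_4(3)$. The symmetry of the diagram makes $P$ self-dual. Put $\omega=e^{2\pi i/3}$ and $\theta=\sqrt{-3}$. We use the following standard description, for which see \cite[Chapters 11 and 12]{Cox} and \cite{Orl,ORS}.
\begin{enumerate}[label=(P\arabic*)]
\item Lines, planes and solids are copies of $\mathcal P_1$, $\mathcal P_2$ and $\mathcal P_3$, with $3$, $8$ and $27$ points. The center of a face is the orthogonal projection of the origin onto it, and a face is determined by its center.
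\item The points of $\mathcal P_1$ are of the form $a,\omega a,\omega^2a$. The polygon $\mathcal P_2$ is invariant under $-1$. Two of its points are collinear unless they are opposite, and two of its lines meet unless they are opposite. The polyhedron $\mathcal P_3$ is invariant under $\omega$, and each of its points lies on $8$ lines and $8$ planes.
\item Let $F$ be a face of dimension $d\leq2$. Project the centers of the faces covering $F$ to the orthogonal complement of the linear span of $F$. One obtains the points of a copy of $\mathcal P_{3-d}$, whose poset of faces is $[F,\one]$.
\end{enumerate}
The Gram determinants of $A_k(3)$ for $k=0,\dots,4$ are $d_k=1,1,\frac23,\frac13,\frac19$. The squared circumradius of a face of dimension $k\geq 1$ is proportional to $d_{k-1}/d_k$, which equals $1,\frac32,2,3$. We normalize so that these are the actual values. Then the centers of points, lines, planes and solids have squared norms $3,\ 2,\ \frac32,\ 1$.

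\begin{Lemma}\label{lem:lattice}
The poset $P$ is a lattice. If $q,q'$ are distinct points with $q\vee q'\neq\one$, then one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $q\vee q'$ is a line and $\langle q,q'\rangle=2+\omega^{\pm1}$.
\item $q\vee q'$ is a plane and $\langle q,q'\rangle=0$.
\item $q\vee q'$ is a solid and $\langle q,q'\rangle=\pm\theta$. Its center $z$ satisfies $q'-z=\zeta(q-z)$, where $\zeta=\omega^{\pm1}$ is determined by $\langle q,q'\rangle$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix a point $q$ of a solid with center $z$. In this solid, $16$ points are collinear with $q$. Another $8$ are opposite to $q$ in a plane; they are distinct since the planes have distinct centers. Two more satisfy $q'-z=\omega^{\pm1}(q-z)$. The inner products with $q$ are $2+\omega^{\pm1}$, $0$ and $\pm\theta$ respectively. So the three classes are disjoint, and they exhaust the other $26$ points.

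In the first case, every face containing $q$ and $q'$ contains their line. In the second, every proper face containing them contains a plane with center $(q+q')/2$, and there is only one such plane. In the third, the only proper faces containing them are solids, and the center of such a solid is determined by $q$ and $q'$.

So any two points of $\mathcal P_4$ have a join, and the same follows for its faces $\mathcal P_n$. By (P3), any two elements of $P$ covering a common element have a join. A finite bounded poset with this property is a lattice \cite[Lemma 2.1]{BEZ}.
\end{proof}

\begin{Lemma}\label{lem:far}
\begin{enumerate}[label=(\alph*)]
\item Let $l,l'$ be lines through a point $p$, with $l\vee l'=\one$. If $q\in l$ and $q'\in l'$ are points different from $p$, then $\rk(q\vee q')\geq4$.
\item Let $F,F'$ be planes containing a line $l$, with $F\vee F'=\one$. If $q\in F$ and $q'\in F'$ are points not on $l$, then $\rk(q\vee q')\geq3$.
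\item In the situation of {\rm(b)}, if $l'\subset F'$ is a line disjoint from $l$, then $q\vee l'=\one$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The center of $l$ is $\frac23p+y$, with $y\perp p$ and $|y|^2=\frac23$. By (P3) and the description of pairs of points in $\mathcal P_3$ above, the center of $l'$ is $\frac23p+\zeta y$ with $\zeta=\omega^{\pm1}$. So for some $\epsilon,\epsilon'\in\{\omega,\bar\omega\}$,
\[
q=\tfrac{2+\epsilon}3\,p+(1-\epsilon)y,\qquad q'=\tfrac{2+\epsilon'}3\,p+(1-\epsilon')\zeta y .
\]
If $\epsilon'=\epsilon$, then $\langle q,q'\rangle=1+2\bar\zeta=\pm\theta$. Otherwise $\langle q,q'\rangle=-\bar\epsilon-2\epsilon\bar\zeta$, which is $-2-\bar\epsilon$ or $-3\bar\epsilon$. By Lemma \ref{lem:lattice}, $q\vee q'$ is neither a line nor a plane.

(b) The points of $l$ are $n+\omega^ja$, with $n\perp a$, $|n|^2=2$ and $|a|^2=1$. The center of $F$ is $o=\frac34n+y$, with $y\perp n,a$ and $|y|^2=\frac38$. By (P2) and (P3), the center of $F'$ is $\frac34n-y$.

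Three of the five points of $F$ not on $l$ form the opposite line. They are
\begin{equation}\label{eq:first}
\tfrac12n+2y-\omega^ja .
\end{equation}
The other two are fixed by the reflection of order $3$ which rotates $l$, so they have the form $o+\tau(n-o)$. They are collinear with the points of $l$, which gives $(3+\tau)/2=2+\omega^{\pm1}$. So they are
\begin{equation}\label{eq:second}
\tfrac{3+\tau}4\,n+(1-\tau)y,\qquad\tau=\pm\theta .
\end{equation}
The points of $F'$ are obtained by changing $y$ to $-y$. We now compute $\langle q,q'\rangle$.
\begin{itemize}
\item If both are of the form \eqref{eq:first}, with exponents $j,j'$, it is $\omega^{j-j'}-1$.
\item If $q$ is of the form \eqref{eq:second} and $q'$ of the form \eqref{eq:first}, it is $\tau$. The reverse case is symmetric.
\item If both are of the form \eqref{eq:second}, it is $0$ for $\tau'=\tau$ and $\frac32(1+\tau)$ for $\tau'=-\tau$.
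\end{itemize}
None of these equals $2+\omega^{\pm1}$.

(c) The line $l'$ is opposite to $l$ in $F'$. If $q$ is of the form \eqref{eq:first}, some $q'\in l'$ has $\langle q,q'\rangle=\omega-1$, so already $q\vee q'=\one$. If $q$ is of the form \eqref{eq:second}, then $\langle q,q'\rangle=\tau$ for all three points $q'\in l'$. If a solid contained $q$ and $l'$, these three points would coincide by Lemma \ref{lem:lattice}(iii).
\end{proof}

\begin{Theorem}\label{thm:witting}
The complex of type $A_4(3)$ is CAT(1). Hence $\Delta_T$ is CAT(1) whenever $G_T$ is finite.
\end{Theorem}

\begin{proof}
The links of the vertices of $\Delta(P)$ are the complexes of types $A_3(3)$ and $A_1(3)\times A_2(3)$. So $\Delta(P)$ is locally CAT(1) by Fact \ref{fact:gol}. Sending a face $F$ to the span of $F\times\{1\}$ embeds $P$ in the lattice of subspaces of $\C^5$. By Theorem \ref{thm:poset}, it suffices to show that a closed local geodesic in the $1$-skeleton has length at least $2\pi$.

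Let $y,x,y'$ be consecutive vertices of such a loop. Their two directions at $x$ are at distance at least $\pi$. If $y<x<y'$, this distance would be $\pi/2$. So the loop alternates between \emph{lower} and \emph{upper} vertices. If $x$ is a lower vertex, then by \eqref{eq:edge} no path of at most two edges joins $y$ to $y'$ in $\Delta([x,\one])$. Hence
\[
y\wedge y'=x,\qquad y\vee y'=\one .
\]
Dually, the two neighbors of an upper vertex have it as their join and have meet $\zero$. This excludes loops with two or four edges.

Put $\alpha=\arccos\sqrt{3/8}\approx52.2^\circ$ and $\beta=\arccos\sqrt{1/6}\approx65.9^\circ$. By \eqref{eq:edge} the edge lengths are as follows.
\[
\begin{array}{c|cccc}
\text{ranks}&\{1,2\},\{3,4\}&\{1,3\},\{2,4\}&\{1,4\}&\{2,3\}\\\hline
\text{length}&\alpha&\beta&\pi-2\alpha&\pi-2\beta
\end{array}
\]
They all exceed $\pi/4$, so only hexagons remain. If a hexagon has a lower vertex of rank $3$ and an upper vertex of rank $2$, its ranks are $3,4,1,2,1,4$ and its length is $2\pi$. Otherwise we may assume by duality that the three lower vertices are points or lines. A \emph{side} is the path between two of them through their join. The length of a side increases with the rank of the join:
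\[
\begin{array}{l|ccc}
\text{join}&\text{line}&\text{plane}&\text{solid}\\\hline
\text{point, point}&2\alpha&2\beta&2\pi-4\alpha\\
\text{point, line}&&\pi-\beta&\pi-2\alpha+\beta\\
\text{line, line}&&2\pi-4\beta&2\beta
\end{array}
\]
\begin{enumerate}
\item \emph{Three points.} If at most one join is a line, the length is at least $2\alpha+4\beta>2\pi$. If two joins are lines, the third is a solid by Lemma \ref{lem:far}(a), and the length is $2\pi$.
\item \emph{Two points and a line.} If both joins with the line are planes, the points are not collinear by Lemma \ref{lem:far}(b). The length is then at least $2(\pi-\beta)+2\beta=2\pi$. Otherwise it is at least $(\pi-\beta)+(\pi-2\alpha+\beta)+2\alpha=2\pi$.
\item \emph{A point and two lines.} If the join of the lines is a solid, the length is at least $2\beta+2(\pi-\beta)=2\pi$. If it is a plane, then by Lemma \ref{lem:far}(c) neither of the other joins is a plane. The length is then $4\pi-4\alpha-2\beta>2\pi$.
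\item \emph{Three lines.} By Lemma \ref{lem:far}(c) at most one join is a plane. So the length is at least $(2\pi-4\beta)+4\beta=2\pi$.
\end{enumerate}
This proves the first assertion. The second follows from Fact \ref{fact:gol}, since joins of CAT(1) spaces are CAT(1) \cite[II.3.15]{BH}.
\end{proof}

\subsection{General Shephard groups}

\paragraph{Finite vertex labels}
Assume that $V_\infty=\emptyset$ and that (F) holds. The following construction is that of \cite{Gol1}, modeled on \cite{CD}. Let $\mathcal S$ be the poset of spherical subsets of $V$. Its geometric realization $K$ is a fundamental domain for the Davis-Moussong complex of $W_V$, from which it inherits a piecewise Euclidean metric \cite[Chapters 7 and 12]{Dav}. By Corollary \ref{cor:list} and Fact \ref{fact:list}, the finite groups $G_T$, $T\in\mathcal S$, embed in $G$. For $y\in K$ let $T(y)$ be the smallest element of the chain whose open simplex contains $y$. Put
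\[
\Sigma=(G\times K)/\!\sim,\qquad (g,y)\sim(g',y)\iff g^{-1}g'\in G_{T(y)} .
\]

\begin{Proposition}\label{prop:finite}
The complex $\Sigma$ is CAT(0), and $G$ acts on it properly and cocompactly.
\end{Proposition}

\begin{proof}
The stabilizers are finite and $K$ is a finite complex, so the action is proper and cocompact. Each defining relation of $G$ holds in some $G_T$ with $T\in\mathcal S$, so $G$ is the direct limit of these groups. As $K$ is contractible, $\Sigma$ is simply connected \cite[II.12.21]{BH}.

Let $N$ be the nerve of $W_V$ with its piecewise spherical metric. It is CAT(1) by Moussong's theorem \cite[Chapter 12]{Dav}, and so are the links $\Lk(T,N)$ of its simplices. The vertex $T$ of $K$ is the center of a Coxeter polytope of type $W_T$. Its link in the Davis-Moussong complex is $\mathbb S^{|T|-1}*\Lk(T,N)$, with $W_T$ acting on the first factor only. So its link in $K$ is $\sigma_T*\Lk(T,N)$, and its link in $\Sigma$ is
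\[
\Delta_T*\Lk(T,N).
\]
This join is CAT(1) by Theorem \ref{thm:witting}. Hence $\Sigma$ is CAT(0) by \cite[II.5.4]{BH}.
\end{proof}

\paragraph{Infinite vertex labels}
Now assume (F) and (D). We use the doubling of Davis and Januszkiewicz \cite{DJ}, as adapted in \cite[Section 2]{Soe}. Let $\Omega$ be obtained from $\Gamma$ by replacing each $v\in V_\infty$ by two non-adjacent vertices $v^+,v^-$ with label $2$. Two vertices of $\Omega$ span an edge if and only if their images in $\Gamma$ do, and the label is the same.

By (D), a spherical subset of $\Omega$ consists of a spherical subset of $V\setminus V_\infty$ and of vertices $v^\pm$ which are isolated in its diagram. So $\Omega$ satisfies (F). Let $G'$ be its Shephard group, and define $\Sigma$ to be the complex of $\Omega$ constructed above.

\begin{Theorem}\label{thm:cat}
If {\rm(F)} and {\rm(D)} hold, then $\Sigma$ is a CAT(0) complex of dimension $\max\{|T|\mid T\subset V\text{ spherical}\}$, on which $G$ acts properly and cocompactly by isometries.
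\end{Theorem}

\begin{proof}
The complex is CAT(0) by Proposition \ref{prop:finite}. Its dimension is the maximal size of a spherical subset of $\Omega$, which is the same as for $\Gamma$.

Let $A=(\Z/2\Z)^{V_\infty}$, with generators $a_v$. Let $a_v$ act on $\Omega$ by exchanging $v^+$ and $v^-$. Then $G'\rtimes A$ acts properly and cocompactly by isometries on $\Sigma$. By (D), we can also let $a_v$ act on $G$ by inverting $x_v$ and fixing the other generators.

The groups $G\rtimes A$ and $G'\rtimes A$ have a common presentation. The generators are the $x_u$ for $u\notin V_\infty$, and involutions $a_v,t_v$ for $v\in V_\infty$. Apart from the relations of $G_{V\setminus V_\infty}$, we require that $a_v$ commutes with every generator other than $t_v$, and that $t_v$ commutes with $x_u$ or $t_u$ whenever $u$ is adjacent to $v$. In $G\rtimes A$ this presentation is obtained by putting $t_v=x_va_v$. In $G'\rtimes A$ it is obtained by putting $t_v=x_{v^+}$ and eliminating $x_{v^-}=a_vt_va_v$. So $G$ is a subgroup of finite index of $G'\rtimes A$.
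\end{proof}

\begin{Corollary}\label{cor:main}
For a Shephard graph satisfying {\rm(D)}, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The group $G$ is CAT(0).
\item The group $G$ acts properly by semisimple isometries on a complete CAT(0) space.
\item Condition {\rm(F)} holds.
\end{enumerate}
\end{Corollary}

\begin{proof}
A proper cocompact action is semisimple \cite[II.6.10]{BH}, so (i) implies (ii). The other implications are Theorems \ref{thm:obstruction} and \ref{thm:cat}.
\end{proof}

\begin{Example}
Let $n\geq3$ and $p\geq2$. The quotient of the braid group on $n$ strands by the $p$-th powers of its generators is CAT(0) only when it is finite, that is, when $1/n+1/p>1/2$. The corresponding quotient of the Artin group of type $\widetilde A_{n-1}$ is CAT(0) if and only if $1/n+1/p>1/2$. For $(n,p)=(5,3)$ this requires Theorem \ref{thm:witting}.
\end{Example}

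\begin{Remark}
For a Dyer graph, the components of the spherical diagrams are Coxeter diagrams and single vertices. So $\Sigma$ is assembled from products of Coxeter polytopes, intervals and stars, as is the complex of \cite{Soe}, and the two complexes have the same dimension.
\end{Remark}

\end{document}
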